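\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp stability for large forbidden hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an Erd\H{o}s--Stone--Simonovits stability theorem for large forbidden
hypergraphs, with optimal dependence on the density.

Let $H$ be a degree-stable $k$-graph with Tur\'{a}n density $\pi$, such as the
Fano plane or an expanded clique. For small $\eps>0$, every $k$-graph $G$ with
$n$ vertices and at least $(\pi-\delta)n^{k}/k!$ edges has one of two properties:

(a) $G$ contains a blow-up of $H$ with classes of size
$(1-o(1))(\ln n/\ln(1/\eps))^{1/(k-1)}$, and also every $H$-colorable $k$-graph
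with $d$-degenerate skeleton and at most $\eps^{O(d^{k-1})}n$ vertices;

(b) $G$ has the extremal structure after at most $(\eps+O(\delta))n^{k}$ edges
are removed.

In case (a) the $s$-fold blow-up of $H$ has density at least
$\eps^{(1+o(1))s^{k}}$ in $G$, and this exponent is asymptotically exact.\medskip

\textbf{Keywords: }\textit{stability, hypergraph, blow-up, joint, degeneracy;
Erd\H{o}s--Stone theorem}
\end{abstract}

This note asks how large a forbidden hypergraph can be before the
Erd\H{o}s--Stone theorem and its stability version break down.

Write $\pi(H)$ for the Tur\'{a}n density of a $k$-graph $H$ with vertex set
$[h]$. Write $H(s_{1},\ldots,s_{h})$ for its blow-up with classes of sizes
$s_{1},\ldots,s_{h}$, and set $H(s)=H(s,\ldots,s)$. For graphs, the work of
Bollob\'{a}s, Erd\H{o}s and Simonovits \cite{BES}, Chv\'{a}tal and Szemer\'{e}di
\cite{ChSz}, and Ishigami \cite{Ish} gives the following:\medskip

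\emph{If $\eta>0$, $\eps$ is small and $n$ is large, then every graph of order
$n$ and density $1-1/r+\eps$ contains $K_{r+1}(s)$ with
$s\geq(1-\eta)\ln n/\ln(1/\eps)$.}\medskip

Nikiforov \cite{Nik} showed that stability also holds for forbidden graphs of
logarithmic order. For $k$-graphs, Mubayi \cite{Mub} recently proved a
conjecture from \cite{BES}: density $\pi(H)+\eps$ forces $H(s)$ with
$s\geq c(H,\eps)(\ln n)^{1/(k-1)}$. His argument gives at best
$s\approx(\eps\ln n)^{1/(k-1)}$, so it gives nothing when $\eps<1/\ln n$.

We obtain the right dependence on $\eps$, together with stability and forbidden
hypergraphs of up to linear order, for the following standard class of Tur\'{a}n
problems.

A \emph{pattern} $P$ is a family of $k$-multisets of $[r]$. A
\emph{$P$-coloring} of a $k$-graph maps its vertices to $[r]$ and its edges to
members of $P$. Let $\lambda(x)$ be the homogeneous polynomial giving the
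probability that $k$ independent colors with distribution $x$ form a member of
$P$. The pattern is \emph{minimal} if every distribution maximizing $\lambda$
has all coordinates positive. We call $H$ \emph{degree-stable with pattern $P$} if

- $P$ is minimal, $\max\lambda=\pi(H)>0$, and $H$ has no $P$-coloring;

- for some $\alpha>0$, every $H$-free $k$-graph of large order $n$ and minimum
degree at least $(\pi(H)-\alpha)\binom{n-1}{k-1}$ has a $P$-coloring.

Examples are the Fano plane, the generalized triangles for $k=3,4$, the
$4$-book with three pages, and the $k$-uniform expansions of edge-critical graphs
of chromatic number above $k$. See \cite{LMR} and \cite[Table 1]{HLZ}.

We write $t(F,G)$ for the probability that a random map $V(F)\to V(G)$ is a
homomorphism, and call $F$ \emph{$H$-colorable} if it has a homomorphism to $H$.
The \emph{skeleton} of $F$ is the graph of the pairs covered by edges of $F$.
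Throughout, $k\geq2$, and $d,m,s$ are positive integers.

\begin{theorem}
\label{th1}Let $H$ be a degree-stable $k$-graph with pattern $P$, and let
$\eta>0$. There is $C=C(H,\eta)$ with the following property. If $\delta\geq0$,
$0<\eps<1/C$, and $G$ is a $k$-graph of order $n$ with at least
$(\pi(H)-\delta)n^{k}/k!$ edges, then (a) or (b) holds.

(a) All of the following are true:

\quad(a1) $t(H(s),G)\geq\eps^{(1+\eta)s^{k}}$ for all $s\geq C$;

\quad(a2) $G$ contains $H(s,\ldots,s,m)$ whenever $s\geq C$ and
$m\leq\eps^{(1+\eta)s^{k-1}}n$;

\quad(a3) $G$ contains every $H$-colorable $k$-graph with $d$-degenerate
skeleton and at most $\eps^{Cd^{k-1}}n$ vertices.

(b) $G$ has a $P$-coloring after at most $(\eps+C\delta)n^{k}$ edges are removed.
\end{theorem}

Statement (a3) comes from the next theorem, which assumes nothing about $H$ or
$G$. It says that the density of a single blow-up controls all degenerate
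$H$-colorable hypergraphs.

\begin{theorem}
\label{th2}Let $H$ and $G$ be $k$-graphs of orders $h$ and $n$. Then $G$ contains
every $H$-colorable $k$-graph with $d$-degenerate skeleton and order at most
\[
\frac{t(H(8d),G)^{1/(4d)}}{4000hd^{2}}\,n.
\]
\end{theorem}

\subsubsection*{Remarks}

\begin{itemize}
\item[-] If $G$ has more than $(\pi(H)/k!+\eps)n^{k}$ edges, then (b) fails for
$\delta=0$. So for small $\eps$ and large $n$ we get $H(s)$ with
\[
s\geq(1-\eta)\left(\frac{\ln n}{\ln(1/\eps)}\right)^{1/(k-1)}.
\]
This extends the graph theorem quoted above, including its leading constant.

\item[-] The exponent in (a1) is asymptotically exact, and the order of $s$
above is optimal. Take a largest $P$-colorable $k$-graph of order $n$ and add
each other $k$-set independently with probability $q=2k!\eps/(1-\pi(H))$. For
large $n$, the result almost surely has more than $(\pi(H)/k!+\eps)n^{k}$ edges.
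Each of the $s^{h}$ transversals of a copy of $H(s)$ uses an added edge, so the
copy uses at least $s^{k}$ of them. Thus the expected number of labeled copies
is at most $q^{s^{k}}n^{hs}$. It tends to $0$ when
$s^{k-1}\geq(h+1)\ln n/\ln(1/q)$.

\item[-] No relation between $n$ and $\eps$ is assumed. Hence every
$H$-colorable $F$ of order $v$ with $d$-degenerate skeleton satisfies
\[
\mathrm{ex}(n,F)\leq\pi(H)\,n^{k}/k!+C\,(v/n)^{1/(Cd^{k-1})}n^{k}
\]
for all $n$. For fixed $k$-partite $F$, an exponent of this form was found by
Fox, Sankar, Simkin, Tidor and Zhou \cite{FSSTZ}. For fixed expansions and some
fixed blow-ups of the generalized triangle, see \cite{TXY} and \cite{Zhao}.

\item[-] To compare with \cite{Nik}, take
$s=\lfloor c(\ln n)^{1/(k-1)}\rfloor$ and $m=\lceil n^{1-\sqrt{c}}\rceil$, with
$c$ small and $n$ large. Then $\eps=\exp(-c^{3/2-k}/2)$ is allowed. The error in
(b) is exponentially small, while in \cite{Nik} it is a power of $c$.

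\item[-] For arbitrary $H$, Theorem \ref{th2} and Mubayi's bound (the case $j=0$
of Lemma \ref{joint} below) give the following. If $t(H,G)\geq\gamma$, then $G$
contains every $H$-colorable $k$-graph with $d$-degenerate skeleton and order at
most $2^{-C(H)d^{k-1}/\gamma}n$. If instead $t(H,G)<\gamma$ and $\gamma$ is
small, the removal lemma \cite{Gow,RoSk} makes $G$ free of $H$ by deleting few
edges. So every stability theorem for a fixed $H$ extends to these large
hypergraphs, though without the sharp rate.
\end{itemize}

\bigskip

We prepare the proofs with two lemmas. Write $|G|$ and $e(G)$ for the numbers of
vertices and edges of $G$, and $G[S]$ for the subgraph induced by $S$.

As in \cite{Nik}, we work with \emph{joints}, that is, many copies of $H$ sharing
a few vertices. There, joints serve to count copies of $H$. The first lemma
keeps the number of joints separate from their size, and only the size costs a
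polynomial factor in the exponent. Inequality (\ref{hol}) and the count of the
sets $J(X)$ in its proof are due to Mubayi \cite{Mub}.

\begin{lemma}
\label{joint}Let $G$ be a $k$-graph of order $n$, let $V_{1},\ldots,V_{h}$ be
nonempty subsets of $V(G)$, let $R\subset[h]$ with $|R|=j$, and let
$\eps,\beta>0$. Suppose that $A$ contains at least a fraction $\eps$ of
$\prod_{i\in R}V_{i}$. Suppose also that for each point of $A$, at least a
fraction $\beta$ of its extensions to $\prod_{i\in[h]}V_{i}$ are homomorphisms
$H\to G$. Then for all $s$,
\[
t(H(s),G)\geq\left(\eps^{s^{j}}2^{-e(H)s^{k}}\right)^{1/\beta}
\prod_{i\in[h]}(|V_{i}|/n)^{s}.
\]
\end{lemma}

\begin{proof}
Choose $X=(x_{i,a})$, $i\in[h]$, $a\in[s]$, with independent entries and
$x_{i,a}$ uniform in $V_{i}$. Let $J(X)$ be the set of
$(a_{1},\ldots,a_{h})\in[s]^{h}$ for which $i\mapsto x_{i,a_{i}}$ is a
homomorphism. Set $\rho(J)=\Pr(J\subset J(X))$ and $\tau=\rho([s]^{h})>0$. We have
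\begin{equation}
\rho(J)\leq\tau^{|J|/s^{h}}.\label{hol}
\end{equation}
Indeed, once the other entries are fixed, $x_{1,1},\ldots,x_{1,s}$ are subject to
separate conditions. So H\"{o}lder's inequality gives
$\rho(J)\leq\prod_{a}\rho([s]\times J_{a})^{1/s}$, where $J_{a}$ is the section
of $J$ at $a_{1}=a$. Repeating this in every coordinate leaves one factor for
each point of $[s]^{h}$. It equals $\tau^{1/s^{h}}$ for points of $J$, and $1$
for the others.

The set $J(X)$ is determined by $e(H)s^{k}$ adjacencies. Summing (\ref{hol}) over
its possible values, we get
\[
\E\,\tau^{-|J(X)|/s^{h}}\leq2^{e(H)s^{k}}.
\]
Let $\mathcal{A}$ be the event that all $s^{j}$ points
$(x_{i,a_{i}})_{i\in R}$ lie in $A$. The proof of (\ref{hol}), applied to $A$
and a single point, gives Erd\H{o}s's bound \cite{Erd}
$\Pr(\mathcal{A})\geq\eps^{s^{j}}$. Conditioned on $\mathcal{A}$, the mean of
$|J(X)|/s^{h}$ is at least $\beta$. By convexity,
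$\eps^{s^{j}}\tau^{-\beta}\leq2^{e(H)s^{k}}$. The lemma follows, since
$t(H(s),G)\geq\tau\prod_{i}(|V_{i}|/n)^{s}$.
\end{proof}

Now let $H$ be degree-stable with pattern $P$, and set $\pi=\pi(H)$. Call a
$k$-graph of order $n$ \emph{$\alpha$-good} if it is $H$-free, $n\geq1/\alpha$,
and its minimum degree is at least $(\pi-\alpha)\binom{n-1}{k-1}$. The uniqueness
of colorings used in the next proof also appears in \cite{HLZ}.

\begin{lemma}
\label{rigid}For all sufficiently small $\alpha>0$:

(i) every $\alpha$-good $k$-graph has a $P$-coloring, and each $P$-coloring of
an $\alpha$-good subgraph extends to it in exactly one way;

(ii) for every $k$-multiset $\sigma\notin P$ there are a map $\psi:[h]\to[r]$ and
an edge $R$ of $H$ such that $\psi(R)=\sigma$ and $\psi(f)\in P$ for all other
edges $f$ of $H$.
\end{lemma}

\begin{proof}
A coloring exists by degree-stability. For (i), it suffices to show that it
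uses all colors and is unique up to an automorphism of $P$.

Consider $P$-colored $\alpha$-good $k$-graphs with $\alpha\to0$. Along a
subsequence, the proportions of the colors converge to a maximizer $x$ of
$\lambda$. All $x_{i}$ are positive, so $\partial_{i}\lambda(x)=k\pi$ for all
$i$. Hence every vertex misses only $o(n^{k-1})$ of the edges allowed to it by
the coloring.

Distinct colors $i,j$ have distinct links in $P$. Otherwise
$\partial_{i}\lambda=\partial_{j}\lambda$ identically, and moving all the weight
of $i$ to $j$ contradicts minimality. So the links of two vertices differ in
$o(n^{k-1})$ sets if their colors agree, and in $\Omega(n^{k-1})$ sets if not.
Thus any two colorings differ by a permutation of $[r]$. Every member of $P$ is
the image of an edge, so this permutation is an automorphism. This proves (i).

For (ii), take a large $P$-colored $k$-graph with all allowed edges and optimal
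class sizes. It is $\alpha$-good. Add one edge with colors $\sigma$. The coloring
does not extend, so by (i) the new $k$-graph contains a copy of $H$. This copy
uses the new edge, and its colors define $\psi$.
\end{proof}

The next proof uses dependent random choice, together with the layering, the
greedy order and the Cauchy--Schwarz step of Lee \cite{Lee}. See also
\cite{FSSTZ} and \cite{DrSu} for related embedding methods. We take all the
auxiliary vertices from one random homomorphism, and average over it throughout.
\bigskip

\begin{proof}[Proof of Theorem \ref{th2}]
Set $D=4d$, $s=2D$ and $\tau=t(H(s),G)$. We may assume that $\tau>0$. Let $F$ be
the $k$-graph to be embedded, and fix a homomorphism $\psi:F\to H$. Neighbors and
cliques will refer to the skeleton of $F$.

Let $U_{1}=V(F)$, and let $U_{j+1}$ consist of the vertices of $U_{j}$ with more
than $D$ neighbors in $U_{j}$. Degeneracy gives $|U_{j+1}|\leq|U_{j}|/2$. The
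\emph{blocks} $W_{ij}=\psi^{-1}(i)\cap(U_{j}\setminus U_{j+1})$ are independent
sets; order them by decreasing $j$, breaking ties arbitrarily. The set $B(v)$ of
neighbors of $v$ in earlier blocks has size at most $D$.

Choose a uniformly random homomorphism $X:H(s)\to G$, and let $X_{i}$ be the
image of the $i$th class. Independently, form disjoint sets $Z_{ij}\subset V(G)$
by placing each vertex, independently of the others, in $Z_{ij}$ with probability
$2^{-j/2}/(3h)$. These probabilities sum to less than $1$. For $v\in W_{ij}$,
write $Z_{v}=Z_{ij}$ and $p_{v}=2^{-j/2}/(3h)$.

Call a partial map $\phi$ from $V(F)$ to $V(G)$ \emph{admissible} if it meets the
following condition for every edge $e$ of $H$ and every clique $Q$ in its domain
with $\psi(Q)\subset e$:\medskip

\emph{the vertices $\phi(u)$, $u\in Q$, together with any $x_{i}\in X_{i}$,
$i\in e\setminus\psi(Q)$, form an edge of $G$.}\medskip

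The empty map is admissible, and an admissible map on $V(F)$ is a homomorphism.
For $a:B(v)\to V(G)$, let $N_{v}(a)$ be the set of images of $v$ that, together
with $a$, meet the conditions with $v\in Q$. This set contains no value of $a$
and does not depend on $X_{\psi(v)}$. If $a$ is admissible, it contains
$X_{\psi(v)}$. A uniformly random map sends the class $\psi(v)$ into $N_{v}(a)$
with probability $(|N_{v}(a)|/n)^{s}$, given the other classes. Hence for every
fixed $a$,
\begin{equation}
\E\left[\mathbf{1}(a\text{ admissible})\,(n/|N_{v}(a)|)^{s}\right]\leq1/\tau.
\label{drc}
\end{equation}

Set
\[
w_{v}(a)=\frac{p_{v}n}{1+|N_{v}(a)\cap Z_{v}|}.
\]
If $Y$ is binomial with mean $y>0$, then
$\E(1+Y)^{-s}\leq s!\,\E\prod_{i=1}^{s}(i+Y)^{-1}\leq s!\,y^{-s}$. So, averaging
over the placement of the vertices of $N_{v}(a)$ only,
\begin{equation}
\E\,w_{v}(a)^{s}\leq s!\,(n/|N_{v}(a)|)^{s}.\label{bin}
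\end{equation}

Build $\phi$ by applying the following procedure to each block $W$ in
turn:\medskip

\emph{Set $w_{v}=w_{v}(\phi|_{B(v)})$ for $v\in W$.}

\textbf{If} $\sum_{v\in W}w_{v}/(p_{v}n)>1/2$, \textbf{stop}.

\textbf{Else} \emph{take the vertices $v\in W$ by decreasing $w_{v}$, and map
each to a uniformly random unused vertex of $N_{v}(\phi|_{B(v)})\cap Z_{v}$.}
\medskip

If $v$ is the $\ell$th vertex taken in $W$, then $\ell\leq p_{v}n/(2w_{v})$. So it
has at least $p_{v}n/w_{v}-\ell\geq p_{v}n/(2w_{v})$ choices. The map stays
injective. It also stays admissible, since a clique meets a block at most once.
Put $w_{v}=0$ if the block of $v$ is never reached.

We show by induction along the blocks that
\begin{equation}
\E\,w_{v}^{D}\leq M,\quad\text{where }M=2^{D}s!/\tau.\label{mom}
\end{equation}
Fix $X$, the sets $Z_{ij}$, and an injective $a:B(v)\to V(G)$. Each $w_{u}$ is
determined before $\phi(u)$ is chosen. Successive conditioning therefore gives
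\[
\E\prod_{u\in B(v)}\frac{\mathbf{1}(\phi(u)=a(u))}{w_{u}}
\leq\prod_{u\in B(v)}\frac{2\cdot\mathbf{1}(a(u)\in Z_{u})}{p_{u}n},
\]
where the factor of an unembedded vertex is $0$. Multiply by
$\mathbf{1}(a\text{ admissible})\,w_{v}(a)^{s}$, and average over the sets
$Z_{ij}$ and then over $X$. The values of $a$ are distinct and lie outside
$N_{v}(a)$, so by (\ref{bin}) and (\ref{drc}) the result is at most
$(2/n)^{|B(v)|}s!/\tau$. Summing over $a$, we obtain
\[
\E\Big[w_{v}^{2D}\prod_{u\in B(v)}w_{u}^{-1}\Big]\leq M,
\]
with the integrand read as $0$ if the block of $v$ is not reached. On the other
hand, $\E\prod_{u\in B(v)}w_{u}\leq M$ by H\"{o}lder's inequality and the
induction hypothesis. The Cauchy--Schwarz inequality now gives (\ref{mom}).

Thus $\E w_{v}\leq M^{1/D}\leq128d^{2}\tau^{-1/D}$. By Markov's inequality, the
procedure stops with probability at most
\[
\sum_{v}\frac{2M^{1/D}}{p_{v}n}
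\leq\frac{6hM^{1/D}|F|}{n}\sum_{j\geq1}2^{1-j/2}
<\frac{4000hd^{2}|F|}{\tau^{1/D}n}\leq1.
\]
So with positive probability it embeds $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The main task is the following claim.\medskip

\emph{There are $K=K(H)\geq1$ and $C_{0}=C_{0}(H,\eta)$ such that if
$\eps,\delta<1/C_{0}$ and $t(H(s),G)<\eps^{(1+\eta)s^{k}}$ for some
$s\geq C_{0}$, then $G$ has a $P$-coloring after at most $K(\eps+\delta)n^{k}$
edges are removed.}\medskip

Fix $\alpha<\pi$ as in Lemma \ref{rigid}, smaller than half of every coordinate
of every maximizer of $\lambda$. Then choose constants
\[
\alpha,\eta\gg\zeta\gg\theta\gg1/\ell\gg\beta\gg1/C_{0},
\]
each sufficiently small in terms of $H$, $P$ and those to its left, with $\ell$
an integer. Constants implied by $O(\cdot)$ depend only on $H$, $P$ and $\alpha$.

We may assume that $n$ is large in terms of all parameters, including $\eps$.
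Indeed, replacing $G$ by a balanced blow-up preserves $e(G)/n^{k}$ and all
homomorphism densities. A coloring of the blow-up gives a coloring of $G$ with no
larger proportion of wrongly colored edges, by choosing a random representative
of each vertex.\medskip

\emph{Joints on fewer than $k$ vertices.} Call a set $U$ with $|U|<k$
\emph{heavy} if at least $\beta n^{h-|U|}$ homomorphisms $H\to G$ have $U$ in
their image. For each $j<k$ there are fewer than $\eps n^{j}$ heavy $j$-sets.
Otherwise, by the pigeonhole principle, Lemma \ref{joint} applies with all
$V_{i}=V(G)$, some $R$ of size $j$, and parameters $\eps2^{-h}$ and
$\beta h^{-k}$. It gives
\[
t(H(s),G)\geq\left((\eps2^{-h})^{s^{k-1}}2^{-e(H)s^{k}}\right)^{h^{k}/\beta}
\geq\eps^{s^{k}},
\]
because $s\geq C_{0}$ and $\eps<1/C_{0}$. This is a contradiction. In particular,
the empty set is not heavy.

Remove the edges containing a heavy set; there are at most $k\eps n^{k}$ of them.
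Then, while the current order $n'$ exceeds $\lceil n/2\rceil$ and some vertex has
degree below $(\pi-\alpha/2)\binom{n'-1}{k-1}$, delete such a vertex. Let $G'$ be
the result, let $n'$ be its order, and set $\Delta=\binom{n}{k}-\binom{n'}{k}$.
Since $\Delta\leq(n^{k}-n'^{k})/k!$, we have
\begin{equation}
e(G')\geq\pi n'^{k}/k!+\alpha\Delta/2-(\delta+k\eps)n^{k}.\label{edges}
\end{equation}
If $n'=\lceil n/2\rceil$, then $G'$ has density at least $\pi+\alpha/4$. The
supersaturation theorem \cite{ErSi} then gives $c(H,\alpha)n^{h}$ copies of $H$,
making the empty set heavy. Hence $n'>n/2$, and $G'$ has minimum degree at least
$(\pi-\alpha/2)\binom{n'-1}{k-1}$. Every vertex of $G'$ lies in an edge, so none
is heavy.\medskip

\emph{Coloring $G'$.} Call $S\subset V(G')$ \emph{good} if $G'[S]$ is
$\alpha$-good. A \emph{sample} consists of independent uniform vertices of $G'$.
Suppose that $U\subset V(G')$ has size less than $k$ and has no heavy subset, and
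that $S$ is a sample of size between $\ell$ and $3\ell$. Then
\begin{equation}
\Pr(U\cup S\text{ is good})\geq1-\theta.\label{good}
\end{equation}
Indeed, repeated vertices have negligible probability. The degree condition
fails with probability exponentially small in $\ell$, by the bounded differences
inequality. Finally, the expected number of copies of $H$ in $G'[U\cup S]$ is at
most
\[
\sum_{U'\subset U}\beta n^{h-|U'|}(3\ell/n')^{h-|U'|}\leq2^{k}(6\ell)^{h}\beta.
\]

Let $S,S'$ be independent samples of size $\ell$. By (\ref{good}), we can fix a
good set $S_{0}$ such that $S_{0}\cup S$, $S_{0}\cup S'$ and
$S_{0}\cup S\cup S'$ are all good with probability $1-O(\theta)$. Fix a
$P$-coloring of $G'[S_{0}]$. When $S$, $S_{0}\cup S$ and $S\cup\{v\}$ are good,
define a color $\chi_{S}(v)$ using Lemma \ref{rigid}(i): extend the coloring of
$S_{0}$ to $S_{0}\cup S$, restrict it to $S$, and extend it to $S\cup\{v\}$.

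Fix any vertex $v$ of $G'$. With probability $1-O(\theta)$, both $\chi_{S}(v)$ and
$\chi_{S'}(v)$ are defined, and the sets $S_{0}\cup S\cup S'$, $S\cup S'$ and
$S\cup S'\cup\{v\}$ are good. Uniqueness of extensions then gives
$\chi_{S}(v)=\chi_{S\cup S'}(v)=\chi_{S'}(v)$. Hence there is a color $\chi(v)$
with
\[
\Pr(\chi_{S}(v)=\chi(v))\geq1-O(\theta).
\]

Call an edge of $G'$ \emph{bad} if its image under $\chi$ is not in $P$. Call a
$k$-subset of $V(G')$ \emph{missing} if its image is in $P$ but it is not an edge
of $G'$. We assert that
\begin{equation}
\text{every set }U\text{ with }|U|<k\text{ lies in }O(\theta)n^{k-|U|}
\text{ bad edges.}\label{bad}
\end{equation}
If $U$ has a heavy subset, it lies in no edge. Otherwise let $W$ be a sample of
size $k-|U|$, independent of $S$. With probability $1-O(\theta)$, the set
$U\cup W\cup S$ is good, and $\chi_{S}$ is defined and equal to $\chi$ on
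$U\cup W$. The coloring of $S$ then extends to a $P$-coloring of $U\cup W\cup S$
that agrees with $\chi$ on $U\cup W$. So $U\cup W$ is not a bad edge, which
proves (\ref{bad}).

Let $b$ and $\mu$ be the numbers of bad edges and missing sets, and let $x$ be
the distribution of the colors under $\chi$. Since
$e(G')\leq\lambda(x)n'^{k}/k!+b-\mu$, inequality (\ref{edges}) gives
\begin{equation}
(\pi-\lambda(x))\,n'^{k}/k!+\alpha\Delta/2+\mu\leq b+(\delta+k\eps)n^{k}.
\label{bal}
\end{equation}
By (\ref{bad}), $b=O(\theta)n^{k}$, and so $\lambda(x)\geq\pi-O(\theta)$. Hence
every color class has at least $\alpha n'\geq\alpha n/2$ vertices.\medskip

\emph{Joints on bad edges.} Call a set $U$ with $|U|<k$ \emph{poor} if it lies in
at least $\zeta n^{k-|U|}$ missing sets. By (\ref{bad}), the number of bad edges
containing a poor set is at most
\[
\sum_{U\text{ poor}}O(\theta)n^{k-|U|}\leq O(\theta/\zeta)\,2^{k}\mu\leq\mu/2.
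\]

Suppose that at least $\eps n^{k}$ bad edges contain no poor set. At least
$\eps r^{-k}n^{k}$ of them have the same multiset of colors $\sigma$. Take $\psi$
and $R$ from Lemma \ref{rigid}(ii), and set $V_{i}=\chi^{-1}(\psi(i))$. These
edges give a set $A\subset\prod_{i\in R}V_{i}$ of density at least $\eps r^{-k}$.

Extend a point of $A$ at random, and consider an edge $f\neq R$ of $H$. Its image
fails to be an edge of $G'$ only if it has a repeated vertex or is a missing set.
The image of $f\cap R$ is not poor, so this has probability $O(\zeta)$. The
extension is therefore a homomorphism with probability at least
$1-O(\zeta)\geq1/(1+\eta/2)$. Lemma \ref{joint} gives
\[
t(H(s),G)\geq\left(\eps r^{-k}2^{-e(H)}\right)^{(1+\eta/2)s^{k}}(\alpha/2)^{hs}
\geq\eps^{(1+\eta)s^{k}},
\]
a contradiction.

Thus $b\leq\mu/2+\eps n^{k}$. Substituting this in (\ref{bal}), we find that
$\Delta$, $\mu$ and $b$ are all $O(\eps+\delta)n^{k}$. Remove from $G$ the edges
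containing a heavy set, the edges meeting a deleted vertex, and the bad edges.
What remains has a $P$-coloring, and at most $k\eps n^{k}+\Delta+b$ edges were
removed. The claim is proved.\medskip

\emph{Deducing the theorem.} Take $C$ large. If $\delta\geq1/C$, then (b) is
trivial. Otherwise apply the claim with $\eps/K$ and $\eta/4$ in place of $\eps$
and $\eta$. Either (b) holds, or for all $s\geq C_{0}$,
\begin{equation}
t(H(s),G)\geq(\eps/K)^{(1+\eta/4)s^{k}}\geq\eps^{(1+\eta/2)s^{k}}.\label{cnt}
\end{equation}
This gives (a1). Together with Theorem \ref{th2}, applied with
$\max\{d,\lceil C_{0}\rceil\}$ in place of $d$, it also gives (a3).

For (a2), set $\tau=t(H(s),G)$ and $q=(\tau/2h)^{1/s}n$. By (\ref{cnt}),
\[
q\geq\eps^{-\eta s^{k-1}/2}m/(2h)\geq4h^{2}s^{2}m.
\]
Take a uniformly random homomorphism $H(s)\to G$. Let $N_{i}$ be the set of
possible images of a vertex of class $i$, given the other classes. As in
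(\ref{drc}), we have $\Pr(|N_{i}|\leq q)\leq(q/n)^{s}/\tau=1/(2h)$. Given all
other images, a vertex of class $i$ is uniform in $N_{i}$. So the probability
that $|N_{i}|>q$ and this vertex shares its image with another is at most $hs/q$.
Since $1/2+h^{2}s^{2}/q<1$, some injective homomorphism has
$|N_{h}|>q\geq m+hs$. Replace its last class by $m$ vertices of $N_{h}$ outside
the other classes. This gives $H(s,\ldots,s,m)$ and completes the proof.
\end{proof}

\subsubsection*{Concluding remark}

Degree-stability is used only to produce many large joints; Lemma \ref{joint} and
Theorem \ref{th2} hold for all $k$-graphs. We have not been able to remove this
hypothesis from Theorem \ref{th1}. It remains open whether, for every $H$, density
$\pi(H)+\eps$ forces $t(H(s),G)\geq\eps^{O(s^{k})}$. By Theorem \ref{th2}, that
one inequality would give (a3) for every $H$.

\end{document}
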